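\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sparse graph-valued processes with two-way feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sparse random graphs in which vertices change type under the influence of their edges, while edges are created, removed and rewired under the influence of the types. We prove a sample-path large deviation principle for the empirical measures of the vertex histories and the edge histories, as the number of vertices tends to infinity at bounded mean degree. The rate function is explicit and consists of two relative entropies tied together by a linear constraint. Transition rates may vanish, so the result applies to the evolving voter model and to SIS and SIR epidemics with rewiring. We also obtain a law of large numbers with exponential error bounds, a closed formula for the cost of an epidemic curve, and an extension to dynamics that depend on whole neighbourhoods.
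\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Large deviations of dense random graphs are described by graphons. The large deviation principle (LDP) of \cite{CV} has been extended to dynamic graphs with independent edges in \cite{BdHM23}, \cite{BBR}. Braunsteins, den Hollander and Mandjes \cite{BdHM22} let the edges depend on randomly fluctuating vertex types. In their models the types influence the edges but not conversely. They single out \emph{two-way feedback}, as it arises for spins, infections and opinions on networks, as the much harder problem.

For dense graphs with two-way feedback, laws of large numbers and diffusion limits have since been derived in \cite{AdHR}, \cite{BB24}, \cite{BB26}; see also \cite{BS}. There a vertex averages over many neighbours, so that the randomness of individual edges washes out. Averaging also underlies the LDPs for particle systems on networks in \cite{Mac}, \cite{CD}.

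The best-known co-evolutionary models, such as the adaptive SIS epidemic \cite{GDB} and the evolving voter model \cite{HN}, \cite{D12}, are \emph{sparse}, and no such averaging takes place. They are mostly studied through simulations and moment closures, although laws of large numbers are known for epidemics without reinfection \cite{BaBr}, \cite{DY}. For \emph{static} sparse graphs there are local limit theorems for jump processes \cite{GR}, and LDPs for the neighbourhood structure \cite{DM}, \cite{BC}, \cite{RY}, which have been applied to interacting diffusions \cite{BOPR}. We are not aware of an LDP for a sparse graph that co-evolves with the process running on it.

\subsection{Motivation}

Our goal is to solve the large deviation problem with two-way feedback in the sparse regime. In \cite{BdHM22} the vertices fluctuate at rate $n$ and the edges at rate $n^2$. Here both fluctuate at rate $n$, and neither can be eliminated. Our results are the following.
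\begin{itemize}
\item[(i)] A sample-path LDP with an explicit rate function, for a class of models that allows rewiring, absorbing states and hyperedges (Theorem~\ref{thm:main}).
\item[(ii)] A law of large numbers, whose limit is the unique zero of a functional that involves only one vertex and one edge (Theorem~\ref{thm:lln}).
\item[(iii)] A closed formula for the cost of an epidemic curve under rewiring (Proposition~\ref{prop:SI}).
\item[(iv)] An LDP for the histories of whole neighbourhoods, which brings in degree distributions and noisy spin dynamics (Theorem~\ref{thm:star} and Corollary~\ref{cor:spin}).
\end{itemize}

Two standard routes are blocked. When rates vanish, the process is not equivalent to one with independent vertices, so Varadhan's lemma does not give the lower bound. Contraction from the driving noise is also unavailable, because at finite cost a vanishing fraction of the vertices can affect a positive fraction in finite time (Section~\ref{sec:curve}). We instead record which switches of a vertex were caused by the same edge. The law of the process then becomes a Poisson process of edge histories restricted by an exact covering constraint. For the lower bound we count approximate coverings and repair them with a small reserve of frozen vertices.

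Our counting is in the spirit of the configuration model arguments in \cite{DM}, \cite{BC}. Treating trajectories as static variables is the idea behind the dynamic cavity method in physics (see e.g.\ \cite{ABDZ}). The reserve is a network analogue of shifting a path away from the boundary, a device familiar from mean-field jump processes with vanishing rates (see e.g.\ \cite{AAPR}).

\subsection{Outline}

Section~\ref{sec:model} defines the model and states the main theorems. Section~\ref{sec:appl} contains applications and extensions, and says what is not covered. Section~\ref{sec:proofs} contains the proofs.

\section{Co-evolving graph-valued processes}\label{sec:model}

\subsection{The model}

Fix a time horizon $T$, finite sets $S$ and $\Sigma$, and an integer $K\ge2$. Each vertex in $[n]$ has a \emph{type} in $S$. The vertices are joined by \emph{links}. A link has a \emph{state} in $\Sigma$ and $K$ \emph{slots}, each occupied by a vertex. Its \emph{configuration} $c=(s,x_1,\dots,x_K)$ lists its state and the types in its slots. For $K=2$ the links are edges, with loops and multiple edges allowed. A removed edge is a link in an inert state.

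Initially the types are i.i.d.\ with law $p$. Given the types, for each $s\in\Sigma$ and each tuple in $[n]^K$ there is an independent Poisson number of links with mean $b_0(c)/n^{K-1}$, where $c$ is the corresponding configuration. The dynamics is as follows.
\begin{itemize}
\item[(V1)] A vertex of type $x$ switches to type $y\neq x$ at rate $\alpha(x,y)$.
\item[(V2)] A link with configuration $c$ switches the vertex in its slot $k$ to type $y\neq x_k$ at rate $\gamma(c,k,y)$.
\item[(L1)] A link with configuration $c$ changes its state to $s'\neq s$ at rate $\beta(c,s')$.
\item[(L2)] For each $j\in[n]$, a link with configuration $c$ replaces the vertex in its slot $k$ by $j$ at rate $\omega(c,k,y)/n$, where $y$ is the type of $j$.
\item[(L3)] For each $s\in\Sigma$ and each tuple in $[n]^K$, a new link is born at rate $b(c)/n^{K-1}$.
\end{itemize}
Impossible moves have rate zero. The rates $\gamma,\beta,\omega,b$ may also depend on the current empirical distribution $u_n(t)$ of the types, which we suppress from the notation.

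\subsection{An illustrative example}\label{sec:ex}

Take $K=2$, a single link state, $S=\{0,1\}$ (susceptible and infected) and $b_0\equiv d/2$, so that the mean degree is $d$. An edge between a susceptible and an infected vertex transmits the infection at rate $\gamma$. At rate $\omega$ it replaces its infected end by a uniformly chosen vertex. There are no other moves. This is the SI epidemic with preventive rewiring \cite{BaBr}, \cite{DY}.

\subsection{Key assumptions}

\begin{assumption}\label{ass:rates}
{\rm Each of the rates in (V2), (L1)--(L3) is a continuous function of the type distribution, and is either identically zero or strictly positive.}\hfill$\diamondsuit$
\end{assumption}

We choose the unit of time such that $\alpha,\gamma,\beta,\omega,b\le1$.

\begin{assumption}\label{ass:seed}
{\rm If $\gamma(c,k,y)>0$ with $c=(s,x_1,\dots,x_K)$, then $p(x_l)>0$ for all $l\neq k$, and $b_0(c')>0$ for every $c'$ that agrees with $c$ except possibly in slot $k$.}\hfill$\diamondsuit$
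\end{assumption}

Thus, whatever is able to cause a switch must be present initially. This holds for instance when $p$ and $b_0$ are strictly positive. Section~\ref{sec:curve} shows that the assumption cannot be dropped.

\subsection{Histories}

A \emph{membership} is a stay of a vertex in one slot of one link. It begins when the link appears or the slot is rewired, and it ends at the next rewiring of that slot or at time $T$. The switches that a link causes in a vertex during one membership form a \emph{block}, if there are any.

A \emph{vertex history} $v$ consists of switching times $0\le t_1\le\dots\le t_J\le T$, successive types $y_0,\dots,y_J$ with $y_j\ne y_{j-1}$, and a family $\cB(v)$ of disjoint non-empty subsets of $[J]$, the blocks. Switches outside the blocks are called \emph{spontaneous}. We write $v(t)$ for the type at time $t$, and $D(v)=|\cB(v)|$.

A \emph{link history} $\ell$ consists of:
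\begin{itemize}
\item[$\circ$] a flag saying whether the link is initial, a birth time $t_0$ (equal to $0$ for an initial link), and a state at birth;
\item[$\circ$] \emph{own events} at times $t_0\le\tau_1\le\dots\le\tau_q\le T$, each labelled by a new state or by a slot that is rewired;
\item[$\circ$] for each of the resulting $m\le K+q$ memberships, a pair $(v_r,B_r)$, where $v_r$ is the history of the member on all of $[0,T]$ and $B_r\in\cB(v_r)\cup\{\emptyset\}$.
\end{itemize}
If $B_r\neq\emptyset$, then we say that $\ell$ \emph{claims} the block $B_r$. Put $|\ell|=K+q+\sum_r|B_r|$. The history determines the configuration $c(t)$ for $t\ge t_0$, as well as the slot $k_r$ and the time interval $I_r$ of each membership.

The \emph{shape} of a history is all of its data other than the times. The histories with a given shape form a compact polytope. Let $\VV$ and $\LL$ be the disjoint unions of these polytopes, for vertices and for links. The objects of interest are
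\[
\mu_n=\frac1n\sum_{i=1}^n\delta_{v_i}\in\mathcal P(\VV),\qquad
\nu_n=\frac1n\sum_{\text{links }\ell}\delta_\ell\in\mathcal M(\LL),
\]
where the spaces of probability measures and of finite measures carry the weak topology. For a pair $(\mu,\nu)$, let $u_\mu(t)$ be the law of $v(t)$ under $\mu$, and let $z_\nu(t,c)=\nu\{t_0\le t,\ c(t)=c\}$.

Every block is claimed exactly once. Hence $(\mu_n,\nu_n)$ is \emph{balanced}, by which we mean that
\begin{equation}\label{eq:bal}
\hat\mu:=\int\sum_{B\in\cB(v)}\delta_{(v,B)}\,\mu(\dd v)=\int\sum_{r\colon B_r\neq\emptyset}\delta_{(v_r,B_r)}\,\nu(\dd\ell).
\end{equation}

\subsection{Sample-path large deviations}

The reference measure for the vertices is given on each shape by
\[
\pi(\dd v)=p(y_0)\prod_{j\text{ spontaneous}}\alpha(y_{j-1},y_j)\,
\exp\Big(-\int_0^T\sum_y\alpha(v(t),y)\,\dd t\Big)\dd t_1\cdots\dd t_J.
\]

Let $u$ be a path of type distributions, and evaluate all rates at time $t$ at $u(t-)$. The weight of a link history is
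\begin{equation}\label{eq:w}
w_u(\ell)=b_*(c(t_0))\prod_{a=1}^q\lambda_a\prod_{r=1}^m\prod_{j\in B_r}\Big[1_{\{t^r_j\in I_r\}}\,\gamma\big(c(t^r_j-),k_r,y^r_j\big)\Big]\,\ee^{-\int_{t_0}^TR(c(t),t)\,\dd t}.
\end{equation}
Here $t_j^r,y_j^r$ refer to $v_r$, and $b_*$ is $b_0$ for an initial link and $b$ otherwise. The factor $\lambda_a$ is $\beta(c(\tau_a-),s')$ if the $a$-th event is a change to state $s'$, and $\omega(c(\tau_a-),k,y)$ if it brings a vertex of type $y$ into slot $k$. Finally,
\[
R(c,t)=\sum_{s'}\beta(c,s')+\sum_{k,y}\big[\gamma(c,k,y)+\omega(c,k,y)\,u(t)(y)\big].
\]
Ties between different events have probability zero and may be resolved arbitrarily.

Let $\rho_\mu$ be the measure on $\LL$ that, on each shape, is Lebesgue measure in the times $\tau_a$ and (for non-initial links) $t_0$, times $\mu(\dd v_r)$ for each member. The reference measure for the links is $\kappa_\mu=w_{u_\mu}\rho_\mu$. Put
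\[
\Lambda(u)=\sum_cb_0(c)\prod_ku(0)(x_k)+\int_0^T\sum_cb(c)\prod_ku(t)(x_k)\,\dd t.
\]
For finite measures let $H(\mu\,|\,\pi)=\int\log(\dd\mu/\dd\pi)\,\dd\mu$, with value $\infty$ unless $\mu\ll\pi$. Lemma~\ref{lem:int} shows that $\pi$ is finite, and that $\kappa_\mu$ is finite when $H(\mu\,|\,\pi)<\infty$.

\begin{theorem}\label{thm:main}
Subject to Assumptions \ref{ass:rates} and \ref{ass:seed}, $(\mu_n,\nu_n)$ satisfies the LDP on $\mathcal P(\VV)\times\mathcal M(\LL)$ with rate $n$ and with good rate function
\begin{equation}\label{eq:I}
I(\mu,\nu)=H(\mu\,|\,\pi)+H(\nu\,|\,\kappa_\mu)-\nu(\LL)+\Lambda(u_\mu)+\int D\,\dd\mu
\end{equation}
if $(\mu,\nu)$ is balanced and $H(\mu\,|\,\pi)<\infty$, and $I(\mu,\nu)=\infty$ otherwise.
\end{theorem}

The formula can be read in three steps. Choosing the vertex histories costs $H(\mu\,|\,\pi)$. Choosing the links as a Poisson process, without regard for who claims which block, costs the next three terms. Finally, $N$ claims thrown at $N$ blocks hit each block once with probability $N!/N^N\approx\ee^{-N}$, which gives the last term.

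\begin{corollary}\label{cor:dens}
Subject to the same assumptions, the process $(u_{\mu_n}(t),z_{\nu_n}(t,\cdot))_{t\in[0,T]}$ of vertex and link densities satisfies the LDP in the Skorokhod topology with rate $n$ and with good rate function $\inf\{I(\mu,\nu)\colon u_\mu=u,\ z_\nu=z\}$.
\end{corollary}

\subsection{Stochastic process convergence}

\begin{theorem}\label{thm:lln}
Suppose in addition that the rates do not depend on the type distribution. Then $I$ has a unique zero $(\mu^*,\nu^*)$. For every neighbourhood $U$ of this zero, $\PP((\mu_n,\nu_n)\notin U)$ decays exponentially in $n$.
\end{theorem}

Pair approximations close the evolution equations by discarding correlations. Theorem~\ref{thm:lln} gives an exact closure at the level of one vertex and one link, at the price of keeping their histories.

\section{Applications and extensions}\label{sec:appl}

Assumptions \ref{ass:rates} and \ref{ass:seed} are in force from now on.

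\subsection{Opinions and infections}

The following models satisfy both assumptions when the initial graph is Erd\H os-R\'enyi (in its Poisson multigraph version) and all opinions, or the infection, have positive initial density.
\begin{itemize}
\item[$\circ$] The continuous-time evolving voter model with rewiring to a random vertex \cite{D12}. On a discordant edge each end copies the other at one rate and rewires at another.
\item[$\circ$] SIS and SIR epidemics in which edges are dropped, created or rewired at rates that depend on the types. Taking $K\ge3$ gives group infections on adaptive hypergraphs.
\item[$\circ$] The voter model and the contact process on static or dynamic Erd\H os-R\'enyi graphs.
\end{itemize}
In \cite{GDB}, and in the rewire-to-same version of \cite{D12}, the new end of an edge is uniform among the vertices of a prescribed type $y$. Then $\omega$ contains a factor $1/u(y)$. Replacing this factor by $1/(u(y)\vee\eps)$ gives a model in our class, and leaves the process unchanged until $u(y)$ drops below $\eps$. So the bounds of Theorem~\ref{thm:main} hold in these models for events on which the relevant densities stay bounded away from zero.

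\subsection{The cost of an epidemic curve}\label{sec:curve}

Consider the example in Section~\ref{sec:ex}, and let $p\in(0,1)$ now denote the initial probability of being infected. For an absolutely continuous non-decreasing $\phi\colon[0,T]\to[0,1]$, let $(X,Y)$ solve the linear system
\begin{equation}\label{eq:XY}
X'=2\omega Y,\qquad Y'=\phi'X-\big(\gamma+\omega(1-\phi)\big)Y,\qquad X(0)=d,\quad Y(0)=d\,\phi(0).
\end{equation}

\begin{proposition}\label{prop:SI}
The fraction of infected vertices satisfies the LDP with rate $n$ and with rate function
\[
\mathcal R(\phi(0)\,|\,p)+\int_0^T\Big[\phi'\log\frac{\phi'}{g}-\phi'+g\Big]\dd t,\qquad g=\gamma(1-\phi)Y,
\]
for $\phi$ as above, and $\infty$ otherwise. Here $\mathcal R$ is the relative entropy of Bernoulli laws.
\end{proposition}

For $T<1$ the curve $\phi(t)=t^2$ has finite cost, because $Y(t)$ is of order $t^2$. So a vanishing seed can produce a macroscopic outbreak in finite time at finite cost. Formula \eqref{eq:I} gives this curve a finite cost even when $p=0$, in which case the epidemic never starts. Hence Theorem~\ref{thm:main} is false without Assumption~\ref{ass:seed}.

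\subsection{Beyond pair interactions}

A \emph{star} is a vertex history $v$ together with a finite counting measure on the pairs $(\ell,r)$ with $v_r=v$. Counting measures carry the weak topology. Each vertex forms a star with its memberships, and $\vs_n$ denotes the empirical measure of these $n$ stars. It determines, for instance, the evolution of the degree distribution.

Call a law $\vs$ on stars \emph{consistent} with $(\mu,\nu)$ if $v$ has law $\mu$, each block of $v$ is claimed by exactly one pair, and the mean of the counting measure is $\check\nu=\int\sum_r\delta_{(\ell,r)}\,\nu(\dd\ell)$. If $I(\mu,\nu)<\infty$, then we can disintegrate $\check\nu$ according to the value $(v,B)$ of $(v_r,B_r)$, as $\check\nu=\int\sum_B\check\nu_{v,B}\,\mu(\dd v)$. By \eqref{eq:bal}, $\check\nu_{v,B}$ is a probability measure for $B\neq\emptyset$. Let $\Pi_{\mu,\nu}$ be the law of the following star. Draw $v$ from $\mu$. Then draw, independently, one pair from $\check\nu_{v,B}$ for each block $B$, and a Poisson process with intensity $\check\nu_{v,\emptyset}$.

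\begin{theorem}\label{thm:star}
$(\mu_n,\nu_n,\vs_n)$ satisfies the LDP with rate $n$ and with good rate function
\[
I^\star(\mu,\nu,\vs)=I(\mu,\nu)+H(\vs\,|\,\Pi_{\mu,\nu})
\]
if $I(\mu,\nu)<\infty$ and $\vs$ is consistent with $(\mu,\nu)$, and $I^\star=\infty$ otherwise.
\end{theorem}

For a vertex, let $\eta(t)$ list the numbers of its current memberships by slot and configuration. Multiply the rate in (V1) by $\theta(x,y,\eta(t-))$, where $\theta$ is any function bounded between two positive constants. Examples are noisy majority dynamics and Glauber dynamics with a degree-normalised field. For a star, put
\[
G=\sum_{j\text{ spontaneous}}\log\theta(y_{j-1},y_j,\eta(t_j-))-\int_0^T\sum_y\alpha(v(t),y)\big[\theta(v(t),y,\eta(t))-1\big]\dd t.
\]

\begin{corollary}\label{cor:spin}
For the modified dynamics, $(\mu_n,\nu_n,\vs_n)$ satisfies the LDP with rate $n$ and with good rate function $I^\star-\int G\,\dd\vs$, read as $\infty$ when $I^\star=\infty$.
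\end{corollary}

\subsection{What is not covered}

The time horizon is fixed, and probabilities are averaged over the initial graph. We do not treat rewiring to a neighbour of a neighbour. Nor do we treat the model of \cite{HN}, in which vanishing rates are normalised by the degree.

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes constants that do not depend on $n$.

\subsection{Preparations}

Given $\mathbf v=(v_1,\dots,v_n)$, define $\rho^{\mathbf v}$ like $\rho_{\mu_n}$, except that each member is a label $i\in[n]$, with weight $1/n$ and history $v_i$. Say that $\ell_1,\dots,\ell_N$ \emph{cover} $\mathbf v$ if each block of each vertex is claimed by exactly one membership.

\begin{lemma}\label{lem:law}
If the links are listed in uniformly random order, then the law of all histories is
\begin{equation}\label{eq:law}
\pi^{\otimes n}(\dd\mathbf v)\;\ee^{-n\Lambda(u_n)}\;1_{\{\mathrm{cover}\}}\;\frac1{N!}\prod_{a=1}^Nn\,w_{u_n}(\ell_a)\,\rho^{\mathbf v}(\dd\ell_a).
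\end{equation}
\end{lemma}

\begin{proof}
Trajectories of the process correspond to vertex histories together with a cover. The density of a trajectory is the initial probability, times the rates of the transitions, times $\exp(-\int\text{total rate})$. The initial types and (V1) give $\pi^{\otimes n}$, which also carries Lebesgue measure for all switching times. The total intensity of initial and newborn links is $n\Lambda(u_n)$. The remaining factors are those in \eqref{eq:w}, together with $n^{-(K-1)}n^{-(m-K)}=n\cdot n^{-m}$ for each link.
\end{proof}

We also use a \emph{graphical construction}. Give each vertex $i$ an independent packet $\Xi_i$. It contains the initial type of $i$, a Poisson clock, and a Poisson number of \emph{potential links} with $i$ in the first slot. A potential link has a proposed state and birth time, uniform vertices for its other slots, and a Poisson clock on $[0,T]$. Each ring of a clock proposes a move, and each ring of a link clock comes with a uniform target vertex. Proposals are accepted by means of independent uniform variables, also contained in the packet. All intensities are constants.

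The \emph{size} $\sigma$ of a potential link is $K$ plus its number of rings. Its \emph{range} is the set of its initial vertices and targets, and has at most $\sigma$ elements. For $V\subseteq[n]$, let $W(V)$ be the number of rings of vertices in $V$ plus the total size of the potential links whose range meets $V$.

\begin{lemma}\label{lem:noise}
For every $\vartheta>0$ there is a $C_\vartheta$ with $\mathbb E\,\ee^{\vartheta W(V)}\le\ee^{C_\vartheta|V|}$. For every $M>0$ there is a non-decreasing function $\psi_M$ with $\psi_M(0+)=0$ such that the event
\[
\cG_M=\{W(V)\le n\,\psi_M(|V|/n)\text{ for all }V\subseteq[n]\}
\]
has probability at least $1-2\ee^{-Mn}$.
\end{lemma}

\begin{proof}
The potential links form a Poisson process of total intensity $Cn$. A link of size $\sigma$ meets $V$ with probability at most $\sigma|V|/n$, and $\sigma-K$ is Poisson. This gives the first claim. For the second, take
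\[
\psi_M(\delta)=\inf_{\vartheta\in\mathbb N}\vartheta^{-1}(C_\vartheta\delta+M+1+2\log\vartheta),
\]
and use Markov's inequality with a union bound over $V$ and $\vartheta$.
\end{proof}

Let $\LL_L$ be the compact set of link histories with $q\le L$ whose members all have $J\le L$. Put $C_M=\psi_M(1)$. On $\cG_M$, the vertices with $J>L$ and the first vertices of the potential links of size $>L$ number at most $2C_Mn/L$. Hence $(\mu_n,\nu_n)$ lies in the set $\cK_M$ of balanced pairs that satisfy, for all $L$,
\begin{equation}\label{eq:UI}
\int J\,\dd\mu\vee\int|\ell|\,\dd\nu\le C_M,\qquad
\int_{J>L}J\,\dd\mu\vee\int_{\LL\setminus\LL_L}|\ell|\,\dd\nu\le\psi_M(2C_M/L).
\end{equation}
These bounds give tightness and uniform integrability, so \eqref{eq:bal} passes to limits and $\cK_M$ is compact. Thus $(\mu_n,\nu_n)$ is exponentially tight. By \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, Theorem~\ref{thm:main} follows once we show, for every $(\mu,\nu)$, that
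\begin{equation}\label{eq:local}
\inf_U\limsup_{n\to\infty}\tfrac1n\log\PP((\mu_n,\nu_n)\in U)\le-I(\mu,\nu)\le\inf_U\liminf_{n\to\infty}\tfrac1n\log\PP((\mu_n,\nu_n)\in U),
\end{equation}
where $U$ runs over the neighbourhoods of $(\mu,\nu)$.

\begin{lemma}\label{lem:int}
\begin{itemize}
\item[(a)] $\int(\ee^J+\sqrt{D!}\,)\,\dd\pi<\infty$.
\item[(b)] $w_u\le C$, and $\rho_\mu\{\ell\text{ has }q\text{ own events}\}\le C^{q+1}/q!$, where $C$ depends on $\mu$ only through an upper bound for $\int D\,\dd\mu$.
\item[(c)] If $H(\mu\,|\,\pi)<\infty$, then $\int(J+D\log D)\,\dd\mu<\infty$. If $I(\mu,\nu)<\infty$, then also $\int|\ell|\,\dd\nu<\infty$.
\item[(d)] If $\mu_k\to\mu\ll\pi$, then $u_\mu$ is continuous and $u_{\mu_k}\to u_\mu$ uniformly. If also $\nu_k\to\nu\ll\rho_\mu$, then the same holds for $z_{\nu_k}$ and $z_\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The number of ways to choose $d$ blocks in $[J]$ has exponential generating function $\ee^x(\ee^x-1)^d/d!$. Hence $\int\ee^J1_{\{D=d\}}\dd\pi\le\ee^x(\ee^x-1)^d/d!$ with $x=\ee|S|T$.

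(b) All rates are at most $1$. Each membership contributes a factor $1+\int D\,\dd\mu$, and the own times contribute at most $(1+T)T^q/q!$.

(c) Use the entropy inequality with (a) and (b). The term $\sum_r|B_r|$ is integrable by \eqref{eq:bal}.

(d) Let $t_k\to t$ and $v_k\to v$. Then $v_k(t_k)=v(t)$ eventually, unless $v$ switches at $t$, which has $\mu$-measure zero. So $u_{\mu_k}(t_k)\to u_\mu(t)$, which gives both claims. The argument for $z$ is the same.
\end{proof}

\noindent\emph{Cells.} At \emph{level} $h$, divide $[0,T]$ into $2^h$ equal \emph{bins}.
\begin{itemize}
\item[$\circ$] A \emph{vertex cell} $A$ fixes a shape with $J\le h$ and the bin of each switching time.
\item[$\circ$] The \emph{class} of a pair $(v,B)$ is $(A,B)$ if $v$ lies in the cell $A$. If $J(v)>h$, then the class only records whether $B$ is empty. There are finitely many classes.
\item[$\circ$] A \emph{link cell} $Q$ fixes the flag, the state at birth, the labels of the own events, the bins of $t_0,\tau_1,\dots,\tau_q$, and the class of each $(v_r,B_r)$.
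\item[$\circ$] A link cell is \emph{good} if $q\le h$, all members have $J\le h$, and all its times lie in different bins. These times are $t_0$ (unless the link is initial), the $\tau_a$, and all switching times of all members.
\end{itemize}
There are finitely many good cells. If $\mu\ll\pi$, then their union increases, as $h\to\infty$, to a set of full $\rho_\mu$-measure.

\subsection{Proof of Theorem \ref{thm:main}: upper bound}\label{sec:UB}

For a bounded continuous $f$ on $\LL$, put
\[
Z_f(\mathbf v)=\sum_{N\ge0}\frac1{N!}\int1_{\{\mathrm{cover}\}}\prod_{a=1}^Nn\,w_{u_n}(\ell_a)\,\ee^{f(\ell_a)}\rho^{\mathbf v}(\dd\ell_a).
\]

\begin{lemma}\label{lem:Z}
If $\mu_n\to\mu\ll\pi$ and the $\mu_n$ satisfy \eqref{eq:UI}, then
\[
\limsup_{n\to\infty}\tfrac1n\log Z_f(\mathbf v)\le\int\ee^f\dd\kappa_\mu-\int D\,\dd\mu.
\]
\end{lemma}

\begin{proof}
Let $\bar w_h(\ell)$ be the supremum of $w_{u}\ee^f$ over the cell of $\ell$ and over all paths $u$ within uniform distance $1/h$ of $u_\mu$. By Lemma~\ref{lem:int}(d), $w_{u_n}\ee^f\le\bar w_h$ for large $n$. Give each block $g$ of each vertex a variable $\zeta_g$. Then $Z_f$ is at most the coefficient of $\prod_g\zeta_g$ in $\ee^{P(\zeta)}$, where
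\[
P(\zeta)=n\int\bar w_h(\ell)\prod_{g\text{ claimed by }\ell}\zeta_g\;\rho^{\mathbf v}(\dd\ell).
\]
Since $\bar w_h$ depends on the members only through their classes, $\ee^P$ is a power series with non-negative coefficients in the sums $Z_\chi=\sum_{g\in\chi}\zeta_g$ over the classes $\chi$. Let $N_\chi$ be the number of blocks in $\chi$. The required coefficient is $\prod_\chi N_\chi!$ times the coefficient of $\prod_\chi Z_\chi^{N_\chi}$. Evaluating the series at $Z_\chi=N_\chi$, that is, at $\zeta\equiv1$, we get
\[
Z_f\le\ee^{P(1)}\prod_\chi\frac{N_\chi!}{N_\chi^{N_\chi}}
=\exp\Big(n\int\bar w_h\,\dd\rho_{\mu_n}-n\int D\,\dd\mu_n+O(\log n)\Big).
\]
Vertex cells are $\mu$-continuity sets and $D\le J$ is uniformly integrable, so the mass of each class converges. By Lemma~\ref{lem:int}(b), both integrals therefore converge to those with $\mu$ in place of $\mu_n$. As $h\to\infty$, $\bar w_h\to w_{u_\mu}\ee^f$ at every $\ell$ whose times are distinct and interior, hence $\rho_\mu$-a.e. Bounded convergence completes the proof.
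\end{proof}

Fix $M$. It suffices to prove the first inequality in \eqref{eq:local} with $U$ replaced by $U\cap\cK_M$, since we can afterwards let $M\to\infty$. We may assume that $(\mu,\nu)\in\cK_M$, so that the pair is balanced. Let $F$ and $f$ be bounded and continuous, and let $\eps>0$. For small $U$, Lemma~\ref{lem:law} gives
\begin{equation}\label{eq:chern}
\PP((\mu_n,\nu_n)\in U\cap\cK_M)\le\ee^{-n(\int F\dd\mu+\int f\dd\nu-\eps)}\Big(\int\ee^F\dd\pi\Big)^n\sup_{\mathbf v}\ee^{-n\Lambda(u_n)}Z_f(\mathbf v),
\end{equation}
where $\mathbf v$ is such that $\mu_n$ lies in the projection of $U\cap\cK_M$. We use the variational formulas
\[
\sup_F\Big[\int F\dd\mu-\log\int\ee^F\dd\pi\Big]=H(\mu\,|\,\pi),\qquad
\sup_f\Big[\int f\dd\nu-\int\ee^f\dd\kappa_\mu\Big]=H(\nu\,|\,\kappa_\mu)-\nu(\LL).
\]
If $H(\mu\,|\,\pi)=\infty$, then take $f=0$. Dropping the covering constraint gives $Z_0\le\ee^{Cn}$ by Lemma~\ref{lem:int}(b), and we optimise over $F$. Otherwise, apply Lemmas~\ref{lem:int}(d) and \ref{lem:Z} to the supremum in \eqref{eq:chern}, and optimise over $F$ and $f$. In both cases the exponent is at most $-I(\mu,\nu)$. \qed

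\subsection{Proof of Theorem \ref{thm:main}: lower bound}\label{sec:LB}

Let $I(\mu,\nu)<\infty$ and $u=u_\mu$. Fix $\eps\in(0,\frac12)$ and a level $h$. Here $o(1)$ denotes a quantity that vanishes when $n\to\infty$, $h\to\infty$ and $\eps\downarrow0$, in this order. Put $n'=(1-\eps)n$. For vertex cells $A$ and good link cells $Q$, put $n_A=\lfloor n'\mu(A)\rfloor$ and $n_Q=\lfloor n'\nu(Q)\rfloor$.

\medskip\noindent\emph{Step 1: construction.} Let $\mathcal H$ be the set of trajectories obtained as follows.
\begin{itemize}
\item[(a)] Give the first $\sum_An_A$ vertices histories such that $n_A$ of them lie in $A$, for each $A$. The other vertices form the \emph{reserve}. They never switch, and are divided as evenly as possible over the types $x$ with $p(x)>0$. The reserve has at least $\eps n$ and at most $o(1)n$ vertices.
\item[(b)] For each good $Q$, add $n_Q$ links in $Q$, with members outside the reserve, such that no block is claimed twice. This is possible: by \eqref{eq:bal}, the number of claims on a class $(A,B)$ is an integer not exceeding $n'\mu(A)$.
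\item[(c)] Split each unclaimed block into at most $|S|^2$ smaller blocks, by grouping its switches according to the transition $x\to y$ that they make. Let each new block be claimed by an \emph{auxiliary link}.
\end{itemize}
To define the auxiliary links, note that by \eqref{eq:bal} and $\nu\ll\kappa_\mu$, every transition $x\to y$ that occurs in (c) has a rule $(c,k,y)$ with $x_k=x$ and $\gamma(c,k,y)>0$. Fix one such rule for each transition. The auxiliary link is initial, has the state prescribed by $c$, and has no own events. It holds the vertex concerned in slot $k$, and reserve vertices of the types prescribed by $c$ in the other slots. By Assumption~\ref{ass:seed}, such reserve vertices exist and the link has positive weight.

The result is a cover. Operation (c) does not change the type paths, the density of $\pi$, or the weights of the links in (b). The $\mu$-probability of a switch in a given bin is uniformly $o(1)$. Hence $\sup_t|u_n(t)-u(t)|=o(1)$, uniformly on $\mathcal H$.

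\medskip\noindent\emph{Step 2: the repair is cheap.} Put
\[
\xi_h=\int_{\ell\text{ not in a good cell}}\ \sum_{r\colon B_r\neq\emptyset}\big(|B_r|+\log D(v_r)\big)\,\nu(\dd\ell).
\]
By \eqref{eq:bal} and Lemma~\ref{lem:int}(c) the integrand is $\nu$-integrable, so $\xi_h\to0$. By \eqref{eq:bal} again, the sum of $|B|+\log D(v)$ over the unclaimed blocks in (c) is at most $n\xi_h+O(1)$.

An auxiliary link has at least $(\eps n/2|S|)^{K-1}$ choices for its reserve members. If it claims $j$ switches, then its total contribution to \eqref{eq:law} is therefore at least $\ee^{-C_\eps j}$. Together the auxiliary links contribute at least $\ee^{-C_\eps(n\xi_h+O(1))}=\ee^{-o(1)n}$.

We must also bound how often a trajectory in $\mathcal H$ is produced. Auxiliary links are recognisable because they contain reserve vertices. So the only information lost is how the new blocks of a vertex were grouped before the splitting. A vertex with $g_i$ auxiliary links has at most $g_i^{g_i}$ groupings. If it had $D_i$ blocks, of which $o_i$ were unclaimed, then $g_i\le|S|^2o_i\le|S|^2D_i$. Hence $\sum_ig_i\log g_i\le Cn\xi_h+O(1)$, and each trajectory is produced at most $\ee^{o(1)n}$ times.

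\medskip\noindent\emph{Step 3: the weight of (a) and (b).} By Stirling's formula, the choices in (a) have $\pi^{\otimes n}$-measure at least
\[
\exp\Big(-n'\sum_A\mu(A)\log\frac{\mu(A)}{\pi(A)}-o(1)n\Big)\ge\ee^{-n[H(\mu|\pi)+o(1)]},
\]
where the inequality is Jensen's. Moreover, $\Lambda(u_n)=\Lambda(u)+o(1)$.

Let $Q$ be good with $\nu(Q)>0$. All histories in $Q$ have the same order of events, so the same rates appear in \eqref{eq:w}. They are positive, because $\kappa_\mu(Q)>0$ and Assumption~\ref{ass:rates} holds. There are at most $|\ell|$ of them. Each changes by a factor $\ee^{o(1)}$ when $\ell$ moves in $Q$ and $u$ is replaced by $u_n$. The integral of $R$ changes by at most $o(1)+C2^{-h}N(\ell)$, where $N(\ell)\le2^h$ is the number of times in $\ell$. By Lemma~\ref{lem:int}(c) and dominated convergence,
\[
\inf_Qw_{u_n}\ge\ee^{-\Delta_Q}\sup_Qw_u,\qquad\text{with}\quad\sum_Q\nu(Q)\Delta_Q=o(1).
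\]
A membership with class $(A,\emptyset)$ can be filled in $n_A$ ways. If there are $k$ claims on a class $(A,B)$, then they can be made in $n_A!/(n_A-k)!\ge(n_A/\ee)^k$ ways. The total number of claims is at most $n\int D\,\dd\mu$. Let $m_Q$ be the number of memberships in $Q$. For large $n$, the contribution of (b) to \eqref{eq:law} is thus at least
\[
\ee^{-n\int D\dd\mu}\prod_Q\frac{\big[n\,\ee^{-\Delta_Q}(1-2\eps)^{m_Q}\kappa_\mu(Q)\big]^{n_Q}}{n_Q!}
\ge\ee^{-n[\int D\dd\mu+H(\nu|\kappa_\mu)-\nu(\LL)+o(1)]},
\]
again by Stirling's formula and Jensen's inequality. Together with Step 2 this gives
\[
\PP(\mathcal H)\ge\ee^{-n[I(\mu,\nu)+o(1)]}.
\]

\medskip\noindent\emph{Step 4: conclusion.} After (a) and (b), the empirical measures are within $o(1)$ of $(\mu,\nu)$, because the diameters of the cells tend to zero. Operation (c) adds $o(1)n$ links and alters the histories of a set $V$ of at most $n\xi_h+O(1)$ vertices. It also alters the histories of the links with a member in $V$. On $\cG_M$ there are at most $W(V)=o(1)n$ of these. Take $M>I(\mu,\nu)+1$. Then $\mathcal H\cap\cG_M$ has probability at least $\ee^{-n[I(\mu,\nu)+o(1)]}$, and on this event $(\mu_n,\nu_n)$ is within $o(1)$ of $(\mu,\nu)$. This proves the second inequality in \eqref{eq:local}. \qed

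\subsection{Proofs of the other results in Section \ref{sec:model}}\hfill

\smallskip\noindent\emph{Proof of Corollary \ref{cor:dens}.} By Lemma~\ref{lem:int}(d), the map $(\mu,\nu)\mapsto(u_\mu,z_\nu)$ is continuous at every point where $I$ is finite. This suffices for the contraction principle \cite[Theorem 4.2.1 and the remarks after it]{DZ}. \qed

\medskip\noindent\emph{Proof of Theorem \ref{thm:lln}.} Since $I$ is good, it has a zero $(\mu,\nu)$. We show that $(\mu_n,\nu_n)$ converges to this zero in probability. The zero is then unique, and the exponential bound follows from Theorem~\ref{thm:main}.

Let $U$ be a neighbourhood of $(\mu,\nu)$. The event $\mathcal A=\{(\mu_n,\nu_n)\in U\}\cap\cG_1$ has probability $\ee^{-o(n)}$. The bounded differences inequality \cite{McD} gives
\[
\PP(\mathcal A)\,\PP(\Xi\text{ differs from every }\Xi'\in\mathcal A\text{ in more than }\delta n\text{ packets})\le\ee^{-\delta^2n}.
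\]
So, with probability tending to one, $\Xi\in\cG_1$ and $\Xi$ differs from some $\Xi'\in\mathcal A$ in at most $\delta n$ packets. Let $V_0$ consist of the vertices that own these packets, together with the ranges of the potential links in these packets, in $\Xi$ or in $\Xi'$. Then $|V_0|\le(\delta+2\psi_1(\delta))n$.

Call the vertices in $V_0$ \emph{spoiled} at time $0$. Whenever a potential link of $\Xi$ rings while its range contains a spoiled vertex, spoil its whole range. By induction over the event times, an unspoiled vertex has the same history under $\Xi$ and $\Xi'$. Here we use that the rates do not depend on $u_n$. The same holds for a link whose range is never spoiled.

Every spoiled vertex is the end of a \emph{chain} that starts in $V_0$. This is a sequence of vertices in which consecutive ones share the range of a potential link, with one ring chosen for each link and with increasing ring times. By taking shortcuts we may assume that the links are distinct. By the Mecke formula, the expected number of chains of length $k$ that end at a given vertex, with arbitrary start, is at most $C^k/k!$. Indeed, each link contributes at most $C\,\mathbb E[\sigma^3]$, and the ordering of the times contributes $1/k!$. So for large $k$, with probability close to one, only a small fraction of the vertices are ends of chains of length $k$.

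All other spoiled vertices are within $k$ steps of $V_0$. On $\cG_1$, one step enlarges a set $V$ by at most $n\psi_1(|V|/n)$. For fixed $k$ these vertices therefore form a fraction that vanishes as $\delta\downarrow0$. Since $\Xi,\Xi'\in\cG_1$, the number of links that meet a spoiled vertex is also a small multiple of $n$. Thus $(\mu_n,\nu_n)$ is arbitrarily close to $U$ with probability arbitrarily close to one. \qed

\subsection{Proofs of the results in Section \ref{sec:appl}}\hfill

\smallskip\noindent\emph{Proof of Proposition \ref{prop:SI}.} We evaluate the infimum in Corollary~\ref{cor:dens}. If $I(\mu,\nu)<\infty$, then $\mu$-a.e.\ vertex either never switches, or is infected once, with this switch as its only block. So the infected fraction $\phi$ is absolutely continuous and non-decreasing, and it determines $\mu$. Writing $\bar\phi=1-\phi$, we have
\[
H(\mu\,|\,\pi)=\phi(0)\log\frac{\phi(0)}p+\bar\phi(T)\log\frac{\bar\phi(T)}{1-p}+\int_0^T\phi'\log\frac{\phi'}{1-p}\,\dd t,
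\]
which equals $\mathcal R(\phi(0)\,|\,p)+\int_0^T\phi'(\log(\phi'/\bar\phi)-1)\,\dd t$.

A link is inert after it has transmitted. Hence $\kappa_\mu=\kappa^0+\kappa^1$, according to the number of claims. Under $\mu$, a susceptible vertex is infected at hazard rate $\phi'/\bar\phi$. So $\kappa^0$ is $d/2$ times the sub-probability law of a link whose members evolve in this way, which rewires at rate $\omega$ and is killed at rate $\gamma$ while exactly one end is infected. Let $a_2(t)$ and $a_1(t)$ be the surviving masses with two and with one susceptible end. Then
\[
a_2'=-\frac{2\phi'}{\bar\phi}\,a_2+\omega\bar\phi\,a_1,\qquad
a_1'=\frac{\phi'}{\bar\phi}\,(2a_2-a_1)-(\gamma+\omega\bar\phi)\,a_1,
\]
which is \eqref{eq:XY} with $a_2=\bar\phi^2X/2$ and $a_1=\bar\phi Y$. Consequently, $\Lambda-\kappa^0(\LL)=\int_0^T\gamma\bar\phi Y\dd t$, and the time of the claimed switch has density $\gamma Y\phi'$ under $\kappa^1$.

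Split $\nu=\nu^0+\nu^1$ likewise. The minimum of $H(\nu^0\,|\,\kappa^0)-\nu^0(\LL)$ is $-\kappa^0(\LL)$. Condition \eqref{eq:bal} says that the claimed time has density $\phi'$ under $\nu^1$. So $\nu^1(\LL)=\int D\,\dd\mu$, and by the chain rule the minimum of $H(\nu^1\,|\,\kappa^1)$ is $-\int_0^T\phi'\log(\gamma Y)\,\dd t$. Adding the terms gives the claim. \qed

\medskip\noindent\emph{Proof of Theorem \ref{thm:star}.} On $\cG_M$, the vertices with more than $L$ memberships number at most $C_Mn/L$, so they hold at most $n\psi_M(C_M/L)$ memberships. Together with \eqref{eq:UI}, this gives exponential tightness and shows that consistency passes to limits. It remains to prove the analogue of \eqref{eq:local} at a consistent triple with $I(\mu,\nu)<\infty$. Write $\Pi=\Pi_{\mu,\nu}$.

The \emph{reduced star} at level $h$ records the cell of $v$ (or that $J>h$), and the number of pairs of each kind $(Q,r)$ with $Q$ good. Let $\vs^h$ be its law under $\vs$. Define another law $\Pi^h$ as follows. The cell $A$ is drawn according to $\mu$. Each kind $(Q,r)$ whose $r$-th class is $(A,\emptyset)$ occurs a Poisson number of times with mean $\nu(Q)/\mu(A)$. Each block $B$ picks a kind whose $r$-th class is $(A,B)$ with probability $\nu(Q)/\mu(A)$, and picks nothing otherwise. All these choices are independent. Put $E_h=H(\vs^h\,|\,\Pi^h)$.

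\smallskip\noindent\emph{Step 1: $E_h\to H(\vs\,|\,\Pi)$.} The parameters of $\Pi^h$ are the averages over vertex cells of those of $\Pi$. Fix $h_0$. By martingale convergence, the law of the level-$h_0$ reduced star under $\Pi^h$ tends to its law under $\Pi$. Data processing and lower semi-continuity, followed by $h_0\to\infty$, give $\liminf_hE_h\ge H(\vs\,|\,\Pi)$.

For the converse, adjoin the exact history $v$ to the reduced star. Let $\tilde\Pi$ and $\bar\Pi$ be the resulting versions of $\Pi$ and $\Pi^h$, both with $v$ drawn from $\mu$. Given $v$, $\log(\dd\tilde\Pi/\dd\bar\Pi)$ is affine in the counts, and the counts have the same means under $\vs$ and $\Pi$. Hence $E_h\le H(\vs\,|\,\Pi)+H(\tilde\Pi\,|\,\bar\Pi)$.

In $H(\tilde\Pi\,|\,\bar\Pi)$, the kind $(Q,r)$ contributes $\nu(Q)$ times the entropy of the law of $v_r$ under $\nu(\cdot\,|\,Q)$ relative to its law under $\rho_\mu(\cdot\,|\,Q)$. Under the latter measure the members are independent. So these contributions add up to at most
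\[
\sum_Q\nu(Q)\,H\big(\nu(\cdot\,|\,Q)\,\big|\,\rho_\mu(\cdot\,|\,Q)\big),
\]
which tends to zero by martingale convergence, because $H(\nu\,|\,\rho_\mu)<\infty$. The option of picking nothing contributes at most $\int\bar\epsilon\log(1/\bar\epsilon)\,\dd\hat\mu$, where $\bar\epsilon$ is its probability under $\Pi^h$. This tends to zero because $\int\bar\epsilon\,\dd\hat\mu\to0$.

\smallskip\noindent\emph{Step 2: upper bound.} Use the weights $\bar w_h$ of Lemma~\ref{lem:Z}, and condition on $\mathbf v$ and on the number of links in each good cell. By symmetry, the memberships of these links are allocated uniformly, subject to no block being claimed twice. This is the law of independent reduced stars, drawn given their cells from $\Pi^h$ with the empirical parameters, and conditioned on the total of each kind $(Q,r)$. The totals are fixed at their means, so the conditioning event has probability at least $n^{-C}$.

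As $(\mu_n,\nu_n,\vs_n)\to(\mu,\nu,\vs)$, the empirical parameters converge to those of $\Pi^h$, and $\vs_n^h\to\vs^h$. By the exponential Markov inequality, requiring $\vs_n$ to be close to $\vs$ therefore improves the bound on $Z_f$ by a factor $\ee^{-nE}$, for any $E<E_h$. Insert this in \eqref{eq:chern} and let $h\to\infty$.

\smallskip\noindent\emph{Step 3: lower bound.} Let $H(\vs\,|\,\Pi)<\infty$. In part (b) of Section~\ref{sec:LB}, keep only the following allocations. Choose a finite set of reduced stars that carries, under $\vs^h$, all but a fraction $\delta$ of each total (vertices in a cell, pairs of a kind, unclaimed blocks of a class). Require that each $a$ in this set is given to $\lfloor(1-\delta)n'\vs^h(a)\rfloor$ vertices. Let $\delta\downarrow0$, and let the set increase, after $n\to\infty$.

Under independent sampling, such an assignment has probability at least $\ee^{-n[E_h+o(1)]}$, by the method of types. Each remaining total is either bounded, or of order $\delta n$ and within a constant factor of its mean. So the other vertices take up exactly the remaining memberships with probability at least $\ee^{-O(\delta)n-o(n)}$. We thus keep at least a fraction $\ee^{-n[E_h+o(1)]}$ of all allocations. The weight bounds in Section~\ref{sec:LB} hold for each allocation separately. On $\cG_M$ the repair alters only $o(1)n$ stars, so $\vs_n$ is within $o(1)$ of $\vs$. \qed

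\medskip\noindent\emph{Proof of Corollary \ref{cor:spin}.} The modified law has density $\exp(n\int G\,\dd\vs_n)$ with respect to the original law, and $|G|\le C(1+J)$. By Lemma~\ref{lem:noise} and the Cauchy-Schwarz inequality, $\cG_M^c$ has modified probability at most $2\ee^{(C-M)n/2}$. On $\cG_M$ the integral $\int G\,\dd\vs_n$ is bounded and $J$ is uniformly integrable. If $I^\star(\mu,\nu,\vs)<\infty$, then $\nu\ll\rho_\mu$. So $\vs$-a.s.\ no spontaneous switch of $v$ coincides with another event in its star, and $G$ is $\vs$-a.e.\ continuous. The local bounds for $I^\star$ therefore shift by $\int G\,\dd\vs$. \qed

\end{document}
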